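# Multiple-Source Shortest Paths on Surfaces in Less Space and Less Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a directed graph of complexity $n$ with non-negative edge weights, embedded on a surface of genus $g\ge1$, and a face with $h$ vertices. We give two data structures for distances from the vertices of that face to all other vertices. The first is built deterministically, for arbitrary weights, in $O(gn\log n)$ time. It uses $O(gn+n\log h)$ space and answers queries in $O(\log h)$ time. Earlier structures use $O(gn\log n)$ space, and they reach this preprocessing time only with randomization or generic weights. The second is built in $\tilde O(n+g^{4/3}n^{2/3})$ time and answers queries in $\tilde O(g)$ time, with high probability. Thus the factor $g$ disappears from the preprocessing time whenever $g\le n^{1/4}$. In that range, the product of preprocessing and query time is $\tilde O(gn)$ for both structures. Any polynomial improvement of this product would yield, by an elementary reduction, a truly subcubic algorithm for min-plus matrix multiplication.

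**Keywords:** computational topology, surface graphs, distance oracles, derandomization, Monge matrices

## 1 Introduction

Fix a face $f$ of a directed graph $G$ that has non-negative edge weights and is embedded on a surface of genus $g\ge 1$. Let $n$ be the number of vertices and edges of $G$, and let $h\ge2$ be the number of vertices of $f$. The *multiple-source shortest-path problem* asks for a data structure that returns the distance from any vertex of $f$ to any vertex of $G$. We show that logarithmic query time is possible with $O(gn+n\log h)$ space and $O(gn\log n)$ deterministic preprocessing time. We also show that query time $\tilde O(g)$ is possible after only $\tilde O(n+g^{4/3}n^{2/3})$ preprocessing time. The notation $\tilde O$ hides factors polylogarithmic in $n$.

Klein [15] solved the planar problem with $O(n\log n)$ time and space and $O(\log n)$ query time. Das, Kipouridis, Probst Gutenberg, and Wulff-Nilsen [5] later replaced $\log n$ by $\log h$. Our starting point is the theorem of Cabello, Chambers, and Erickson [3, Theorem 4.4], which gives $O(gn\log n)$ time and space and $O(\log n)$ query time on any surface. That theorem requires generic weights. Its authors enforce genericity either by random perturbation or deterministically in $O(gn\log^2n)$ total time. A deterministic perturbation of Erickson, Fox, and Lkhamsuren [9] gives $O(g^2n\log n)$ time instead. To our knowledge these remain the best bounds; see Klein [16] for a recent account. With $\tilde O(n)$ preprocessing time, general separator methods give query time $\tilde O(\sqrt{gn})$; see [17, Section 6].

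The factor $g$ comes from the shortest-path trees themselves. As the source travels around $f$, each vertex may change its parent $O(g)$ times. Each change, or *pivot*, closes a cycle formed by the old path and the new one. We call the pivot *tame* if this cycle behaves as it typically does in the plane. Section 3 shows that each vertex has at most *one* tame pivot, whatever the genus, and that the path to each vertex is rerouted by only $O(g)$ other pivots. The second bound is essentially [3, Lemma 4.3]. Using the two together turns products involving $g$ into sums.

Section 4 develops the first data structure. We keep the parametric sweep of [3], but break ties without perturbing the weights. We then replace persistent dynamic trees by a smaller structure in which only $O(n)$ pivots need logarithmic space.

Section 5 develops the second data structure, which never examines most pivots. It runs the recursive contraction scheme of Das et al. [5] on the dense distance graphs of Fakcharoenphol and Rao [10]. The key consequence of tameness is that a vertex with $q$ possible parents changes parent $O(g+q)$ times, rather than $O(gq)$ times.

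Section 6 reduces min-plus matrix multiplication to our problem, using a grid gadget in the style of Abboud and Dahlgaard [1]. Truly subcubic min-plus multiplication was recently achieved by algebraic methods [2], so the reduction is not an absolute lower bound. However, no truly subcubic *combinatorial* algorithm, in the usual informal sense, is known even for Boolean matrices [4]. Unless one exists, the product $gn$ is optimal for combinatorial structures, up to subpolynomial factors.

We leave two natural statements open. The first is preprocessing *time* $O(gn+n\log n)$ with logarithmic query time. The second is the full trade-off between our two structures, with preprocessing time $\tilde O(gn/q)$ and query time $\tilde O(q)$ for all $q\le g\le n^{1/4}$. We prove the intermediate cases only when $h=\tilde O(n/q)$.

## 2 Background

### 2.1 Graphs and Surfaces

**Conventions.** We use the standard terminology for surfaces and duality, as in [3]. The input includes a cellular embedding, and weights can be added, subtracted, and compared in constant time. An added edge is *expensive* if its weight exceeds the sum of all original weights. By adding expensive reversals, we assume that every edge can be traversed in both directions. The orientable double cover reduces non-orientable surfaces to orientable ones [3, Section 4.4], and $O(1)$ expensive edges turn a sphere into a torus. So we work on a closed orientable surface $\Sigma$ of genus $g\ge1$.

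**Normal form.** First reduce the maximum degree to three, using trees of logarithmic depth as in [3]. Replace each edge by two parallel directed edges, one in each direction. Replace each vertex by a small directed cycle with one vertex for each incident edge. For each original vertex of $f$, subdivide a corresponding cycle edge on $f$. The resulting vertices $x_1,\dots,x_h$, in order around $f$, are the *sources*.

Let $\varepsilon$ be a symbolic infinitesimal. Add $\varepsilon$ to each original weight, and give the tree and cycle edges weight $\varepsilon^2$. All weights are now positive, and the leading terms of the distances are unchanged. From now on $G$ is this strongly connected graph and $n$ is its complexity, which has grown by a constant factor.

Let $G^+$ be obtained by placing a vertex $o$ inside $f$ and adding edges $\sigma_i=o\to x_i$ of weight zero. Every vertex of $G^+$ other than $o$ has degree at most three, with at least one incoming and one outgoing edge. A *merge vertex* has two incoming edges, and therefore exactly one outgoing edge. The corner between its incoming edges is its *sink corner*.

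An *interval* $[a,b]$ is a range of source indices with $a<b$. The interval $[i,i+1]$ is *step* $i$. Two intervals are *non-overlapping* if they share no step. The *interval tree* has root $[1,h]$, and each node $[a,b]$ other than a step has children $[a,c]$ and $[c,b]$, where $c=\lfloor(a+b)/2\rfloor$.

### 2.2 Algorithmic Tools

**Groves.** Given vertex labels $\pi$, the *slack* of an edge $u\to v$ is $\pi(u)+w(u\to v)-\pi(v)$. The edge is *tight* if its slack is zero. Given a spanning forest consisting of a red tree and a blue tree, an edge is *active* if it goes from blue to red.

**Lemma 2.1** ([3, Sections 4.1–4.2]). *A labeled spanning forest with $O(1)$ trees, in a triangulation of $\Sigma$ of complexity $O(n)$, can be maintained so that reading a label, shifting all labels, or exchanging an edge takes $O(\log n)$ amortized time. When the forest consists of a red tree and a blue tree, any sequence of $k$ of the following operations takes $O((g+k)\log n)$ amortized time:*

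- *Find an active edge of minimum slack.*
- *Decrease all blue labels by a common amount.*
- *Move a red subtree to the blue tree along an active edge.*

We need two facts about this structure, called a *grove*. The duals of the edges with differently colored endpoints form $O(g)$ paths, each stored in a dynamic tree. The minimum is found by a path query on each of them and a priority queue over the results.

**Planar graphs and separators.** After $\tilde O(m)$ preprocessing of a plane graph of complexity $m$, distances from the vertices of a given face are available in $\tilde O(1)$ time [15]. In $O(m\log m)$ time, the edges of a bounded-degree planar graph can be divided into $O(1+m/r)$ regions, each with $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other regions [11]. This is an *$r$-division*. Finally, one can find in linear time $O(\sqrt{gn})$ vertices whose removal makes $G$ planar [6, 8].

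**Monge matrices.** A matrix $A$ is *Monge* if $A[i,j]-A[i',j]$ is non-increasing in $j$ whenever $i<i'$. The next lemma is the implementation of Dijkstra's algorithm from [10], using the range-minimum structure of [12]; see also [18, Section 2 and Lemma 1].

**Lemma 2.2.** *Suppose a directed graph with non-negative weights is given as a union of complete bipartite graphs with Monge weight matrices. Suppose the matrices have $N$ rows and columns in total, and each entry can be evaluated in $\tilde O(1)$ time. Then a shortest-path tree can be computed in $\tilde O(N)$ time.*

## 3 Comparing Shortest-Path Trees

### 3.1 Choosing the Trees

Let $d_i(v)$ be the distance from $x_i$ to $v$. Call an edge of $G$ *$i$-tight* if it is tight for the labels $d_i$. Among the edges leaving $o$, only $\sigma_i$ is $i$-tight.

At each merge vertex, designate one incoming edge as *preferred*. The tree $T_i$ contains one $i$-tight edge into each vertex $v\ne o$, namely the preferred edge if there is a choice. Let $P_i(v)$ be the path from $o$ to $v$ in $T_i$. This familiar rule makes the paths to any one vertex consistent.

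**Lemma 3.1.** *If $P_i(v)$ and $P_j(v)$ share a vertex $u\ne o$, then they coincide from $u$ to $v$.*

*Proof.* Both subpaths are shortest paths from $u$ to $v$, so all their edges are both $i$-tight and $j$-tight. If the subpaths differ, they enter some vertex through different edges. But both trees use the preferred edge into that vertex. ∎

### 3.2 Counting Wedges

Fix an interval $[a,b]$ and a vertex $v\neq o$. By Lemma 3.1, the paths $P_a(v)$ and $P_b(v)$ first meet again at a merge vertex $m=m_{ab}(v)$ and coincide afterwards. Their prefixes up to $m$ form a simple cycle $C_{ab}(v)$.

If this cycle separates $\Sigma$, its *wedge* is the closed side that contains the angle at $o$ from $\sigma_a$ through $\sigma_{a+1},\dots$ to $\sigma_b$. We say that $[a,b]$ is *tame for $v$* if the cycle separates $\Sigma$ and the wedge contains the sink corner of $m$. The second condition says that the outgoing edge of $m$ leaves the wedge. Note that $[a,b]$ is tame for $v$ if and only if it is tame for $m$.

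**Lemma 3.2.** *Let $\mathcal I$ be a family of non-overlapping intervals, and let $v\ne o$.*

(a) *At most $4g+1$ intervals in $\mathcal I$ are not tame for $v$.*

(b) *At most one interval $[a,b]\in\mathcal I$ is tame for $v$ and satisfies $m_{ab}(v)=v$.*

(c) *If $[a,b]$ is tame for $v$, then $P_i(v)$ contains $m_{ab}(v)$ for every $i\in[a,b]$.*

*Proof.* Let $U$ be the union of the paths $P_i(v)$ over the $t$ endpoints $i$ of intervals in $\mathcal I$. By Lemma 3.1, $U-o$ is a tree. Contracting it leaves two vertices joined by $t$ parallel edges, so every facial walk of $U$ visits $o$. Each interval in $\mathcal I$ corresponds to a different corner of $U$ at $o$.

(a) For a face $\varphi$ of $U$, let $c(\varphi)\ge1$ be its number of corners at $o$, and let $\chi(\varphi)\le1$ be its Euler characteristic. We have $\sum c(\varphi)=t$ and $\sum\chi(\varphi)=(2-2g)-(2-t)$, so
$$\sum_\varphi\bigl(c(\varphi)-\chi(\varphi)\bigr)=2g.$$
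Every term is non-negative, and a term with $c(\varphi)\ge2$ is at least $c(\varphi)/2$. Hence at most $4g$ corners belong to faces with $c(\varphi)\geq 2$.

Suppose the corner of $[a,b]$ belongs to a face $\varphi$ with $c(\varphi)=1$. The only facial walk of $\varphi$ consists of $\sigma_a$, a walk in the tree $U-o$, and $\sigma_b$. The edges it traverses exactly once are therefore those of $C_{ab}(v)$. So this cycle separates $\Sigma$, and its wedge is the closure of $\varphi$.

Fix a point $p$ just beyond $v$ on an outgoing edge; then $p\notin U$. If $[a,b]$ is not tame, the outgoing edge of $m_{ab}(v)$ enters the wedge. The rest of the path avoids the cycle, so $p\in\varphi$. This holds for at most one face.

(b) Let $[a,b]$ be such an interval. Every path of $U$ other than $P_a(v)$ and $P_b(v)$ leaves $o$ outside the wedge. From its first subsequent contact with $C_{ab}(v)$, it follows that cycle to $v$. So the interior of the wedge is a face of $U$ with exactly one corner at $o$. This face contains the sink corner of $v$, which determines it uniquely.

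(c) For $a<i<b$, the path $P_i(v)$ starts inside the wedge, but $v$ is not in the interior of the wedge. So $P_i(v)$ meets $C_{ab}(v)$ at a vertex other than $o$, and Lemma 3.1 applies. ∎

A *pivot* is a pair $(y,i)$ such that $T_i$ and $T_{i+1}$ use different edges into $y$. Equivalently, $m_{i,i+1}(y)=y$. Parts (a) and (b), applied to the family of all steps, give the following.

**Corollary 3.3.** *Each vertex has at most $4g+2$ pivots.*

## 4 Algorithm with Logarithmic Query Time

### 4.1 Finding the Pivots

We compute $T_1$ with Dijkstra's algorithm, and then transform each $T_i$ into $T_{i+1}$ in one *phase*. Here we regard $T_i$ as a tree in $G$ rooted at $x_i$. To apply Lemma 2.1, we triangulate $G$ with edges that are never eligible to be active.

Fix $i$, and let $\tau(v)=d_{i+1}(v)-d_i(v)$. Writing $\mathrm{slack}_j$ for slack with respect to $d_j$, we have
$$\mathrm{slack}_{i+1}(u\to v)=\mathrm{slack}_i(u\to v)+\tau(u)-\tau(v).\tag{1}$$
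So $\tau$ is non-increasing along $i$-tight edges and non-decreasing along $(i+1)$-tight edges. In particular, $\tau$ is smallest at $x_{i+1}$.

During the phase, some edges are *recorded*. The *flag* of an edge is $0$ if the edge is preferred and not yet recorded, and $1$ otherwise. The *key* of an active edge is the triple (slack, flag, label of its head), compared lexicographically. The phase starts with labels $d_i$ and proceeds as follows.

1. Cut the edge into $x_{i+1}$. Color its subtree blue and all other vertices red. Set $\lambda=\tau(x_{i+1})=-d_i(x_{i+1})$.
2. While red vertices remain, find an active edge $u\to v$ of minimum key. Add its slack to $\lambda$, and subtract that slack from all blue labels. If its flag is $0$, record it. Otherwise *relink* $v$: make $u$ its parent, so that the subtree of $v$ turns blue.
3. Exchange every recorded edge into the tree, unless it is already there. Reset the flags, and add $\lambda$ to all labels.

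**Lemma 4.1.** *The phase produces $T_{i+1}$, using at most two iterations for each pivot at step $i$.*

*Proof.* We maintain the following invariant. Each red vertex $z$ has label $d_i(z)$ and satisfies $\tau(z)\ge\lambda$. Each blue vertex $z$ has label $d_{i+1}(z)-\lambda$ and turned blue when $\lambda=\tau(z)$. The monotonicity of $\tau$ gives the invariant initially.

Under the invariant, an active edge $u\to v$ has slack
$$\mathrm{slack}_{i+1}(u\to v)+\tau(v)-\lambda.\tag{2}$$
For a red vertex $z$, let $z'$ be the first red vertex on $P_{i+1}(z)$. The edge of this path into $z'$ is active, with slack $\tau(z')-\lambda\le\tau(z)-\lambda$. So increasing $\lambda$ by the minimum slack preserves $\tau(z)\ge\lambda$. After the increase, (2) shows that the chosen edge $u\to v$ is $(i+1)$-tight and that $\tau(v)=\lambda$. Every red descendant $z$ of $v$ then satisfies $\lambda\le\tau(z)\le\tau(v)=\lambda$. Thus relinking preserves the invariant.

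A recorded edge is preferred and $(i+1)$-tight, so it belongs to $T_{i+1}$. It does not belong to $T_i$, because red vertices still have their parents from $T_i$, and those parents are red. So its head pivots.

Now suppose $v$ is relinked. If $v=x_i$, it pivots, and it receives its only incoming edge in $G$. Otherwise let $z$ be its parent in $T_i$, which is red. If $\tau(z)=\lambda$, then $\tau(z')=\lambda$, so the active edge into $z'$ also has zero slack. Moreover,
$$d_i(z')=d_{i+1}(z')-\lambda\le d_{i+1}(z)-\lambda=d_i(z)<d_i(v).$$
That edge would have a smaller key than the chosen edge, whose flag is $1$. Hence $\tau(z)>\tau(v)$, and by (1) the old edge into $v$ is not $(i+1)$-tight. So $v$ pivots. As it has only two incoming edges, it receives the correct one.

Finally, suppose $v\ne x_{i+1}$ pivots but is never relinked. It turned blue together with its parent, so its old edge is both $i$-tight and $(i+1)$-tight. Its edge $u\to v$ in $T_{i+1}$ must therefore be preferred and not $i$-tight. By (1), $\tau(u)<\tau(v)$. So $u\to v$ was active, with zero slack, just before $v$ turned blue. The edge chosen in that iteration had flag $1$, so $u\to v$ had already been recorded, and it is installed at the end of the phase. These last exchanges create no cycles, because all edges involved are $(i+1)$-tight and have positive weight.

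Each vertex is the head of at most one recorded edge and is relinked at most once. ∎

The third component of the key depends on labels that the dual trees do not store. Looking them up during every comparison would cost a logarithmic factor. The next lemma avoids this.

**Lemma 4.2.** *The bounds of Lemma 2.1 hold with minimum key in place of minimum slack, and with flag changes as additional operations.*

*Proof.* A directed dual path crosses a sequence of primal edges, each with a left and a right endpoint. Store with each crossed edge the difference $\pi(\text{left})-\pi(\text{right})$, which determines its slack. Consecutive crossed edges are sides of a common triangle, so they share a left or a right endpoint. The stored differences therefore determine the labels of all endpoints along the path, up to one additive constant.

For each subpath represented in a dynamic tree, store four edges: the first and last edges crossed, and an edge of minimum key in each of the two crossing directions. Also store the labels of their endpoints, up to a common constant.

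Two such summaries can be concatenated in $O(1)$ time, by aligning their constants at the shared endpoint. Adding a number to all differences on a subpath amounts to adding it to all left labels. This preserves the order of the keys within each crossing direction, so it also takes $O(1)$ time per summary. Hence top trees [20] maintain the summaries, including under flag changes, in $O(\log n)$ amortized time per operation.

When the minimum of a path enters the priority queue, we read the true label of its head once, in $O(\log n)$ time. That label stays fixed while the head is red. ∎

There are fewer than $h\le n$ phases and $O(gn)$ pivots. So we can list all pivots deterministically in $O(gn\log n)$ time.

### 4.2 Compressing the Pivots

Abbreviate $m_{i,i+1}(v)$ to $m_i(v)$. This is the last vertex on $P_i(v)$ that pivots at step $i$. The *block* of a pivot $(y,i)$ is the set $\{v: m_i(v)=y\}$. The pivot is *heavy* if its block has more than $g$ vertices, and *light* otherwise. Step $i$ is *heavy for $v$* if $(m_i(v),i)$ is heavy.

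**Lemma 4.3.** *There are $O(n)$ heavy pivots, and the blocks of the light pivots have total size $O(gn)$.*

*Proof.* Call $(y,i)$ tame if step $i$ is tame for $y$. There are at most $n$ tame pivots by Lemma 3.2(b). The blocks of the other pivots have total size at most $(4g+1)n$ by Lemma 3.2(a). So there are at most $n+(4g+1)n/g$ heavy pivots, and the light blocks have total size at most $gn+(4g+1)n$. ∎

We can classify the pivots and list the light blocks in $O(gn)$ time. Replay the pivots, and search downward from each pivot $(y,i)$ in $T_i$. Avoid other vertices that pivot at step $i$, and stop after $g+1$ vertices.

For an interval $I=[a,b]$, let $H_I$ be the set of vertices that have a heavy pivot at a step of $I$. The *forward link* from a vertex $v$ into $I$ consists of the last vertex $y\in H_I$ on $P_a(v)$, if there is one, and the offset $d_a(v)-d_a(y)$. The *backward link* is defined in the same way using $b$.

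**Lemma 4.4.** *Suppose $a<s\le b$ and every step in $[a,s]$ is heavy for $v$. Then the forward link $(y,\delta)$ from $v$ into $I$ exists, $d_s(v)=d_s(y)+\delta$, and every step in $[a,s]$ is heavy for $y$. The symmetric statement holds for backward links.*

*Proof.* The link exists because $m_a(v)\in H_I$. Let $R$ be the subpath of $P_a(v)$ from $y$ to $v$. Suppose $R$ is a suffix of $P_i(v)$, where $a\le i<s$. Since $m_i(v)\in H_I$, this vertex does not lie on $R$ after $y$. So no vertex of $R$ after $y$ pivots at step $i$. It follows that $R$ is a suffix of $P_{i+1}(v)$ and that $m_i(y)=m_i(v)$. Induction on $i$ completes the proof. ∎

**The structure.** For each node $I=[a,b]$ of the interval tree and each $y\in H_I$, we create a *record*. It stores $d_a(y)$, $d_b(y)$, and both links from $y$ into each child of $I$. Links are stored as pointers to records. By Lemma 4.3, there are $O(n\log h)$ records.

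For each vertex $v$, cut the sequence $1,\dots,h$ at every step that is not heavy for $v$. We call the resulting ranges the *stretches* of $v$, and store them in a sorted array. There are $O(gn)$ stretches in total.

For a stretch with only one source, we store its distance to $v$. Any other stretch contains an index $c$ such that the stretch is covered by at most two nodes of the interval tree, one ending at $c$ and one starting at $c$. To see this, take the lowest node containing the stretch, and use its children if it has any. We store $c$, $d_c(v)$, the backward link from $v$ into the node ending at $c$, and the forward link into the node starting at $c$.

**Queries.** To find $d_s(v)$, locate the stretch of $v$ containing $s$ by binary search. If $s=c$, we are done. Otherwise assume by symmetry that $s>c$, and follow the forward link.

We are now at a record $([a,b],y)$ such that $a<s\le b$ and all steps in $[a,s]$ are heavy for $y$. If $s=b$, return $d_b(y)$ plus the accumulated offsets. Otherwise follow the forward link into the child $[a',b']$ with $a'<s\le b'$, and repeat. Lemma 4.4 justifies each move. The query takes $O(\log h)$ time.

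**Construction.** Each stored value is the answer to a *request* $(v,I)$, which asks for the two links from $v$ into $I$ and the distances to $v$ from the endpoints of $I$. We answer all requests in one depth-first traversal of the interval tree.

Let $K_I$ be the set of vertices that pivot in $I$; at the root, let it be all of $V(G)$. The *anchor* of $v$ in $I=[a,b]$ is the last vertex of $K_I$ on $P_a(v)$. It exists because $x_a\in K_I$. The path from the anchor to $v$ belongs to every $T_i$ with $i\in I$.

On entering $I$, we know the pivots in $I$ and the edges of $T_a$ into $K_I$. We also know the anchor, and the distance from it, of two kinds of vertices: the tails of edges of $G$ into $K_I$, and the vertices of pending requests. These data give $T_a$ and $T_b$ contracted onto $K_I$. Traversing the two contracted trees answers the requests for $I$ and gives the same data for both children. The time is linear in $|K_I|$ plus the number of pivots and pending requests.

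Requests from stretches enter at the root, and requests from records travel down only one level. So each level takes $O(gn)$ time. Pivots and requests are moved rather than copied, so the working space is $O(gn+n\log h)$.

Paths can be reported as in [3], by making the parent pointers persistent [7]. Since degrees are bounded, this costs $O(1)$ amortized space per pivot. We have proved our first main result.

**Theorem 4.5.** *Let $G$ be a directed graph of complexity $n$ with arbitrary non-negative weights, cellularly embedded on an orientable or non-orientable surface of genus $g\ge1$, and let $f$ be a face with $h\geq2$ vertices. A deterministic algorithm constructs, in $O(gn\log n)$ time and $O(gn+n\log h)$ space, a data structure that supports the following queries for any vertex $u$ of $f$ and any vertex $v$:*

- *Return the distance from $u$ to $v$ in $O(\log h)$ time.*
- *Return a shortest path from $u$ to $v$ in $O(\log n+k\log\Delta)$ time, where $k$ is its number of edges and $\Delta$ is the maximum degree of $G$.*

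## 5 Algorithm with Faster Preprocessing

Throughout this section, $q$ is an integer with
$$1\le q\le\min\{g,(n/g)^{1/3}\}.$$
In particular, $gq^2\le n/q$ and $\sqrt{gn}\le n/q$.

### 5.1 Cutting into Clusters

Pieces of an ordinary $r$-division may have several holes. We need almost all pieces to be disks, but we do not need them to be small.

**Lemma 5.1.** *In $\tilde O(n)$ time we can find disjoint closed disks and annuli in $\Sigma$, called clusters, that cover $V(G)$ and have the following properties.*

(a) *There are $O(n/q)$ cut edges, meaning edges of $G$ not contained in a cluster. A cut edge meets the clusters only in an initial segment and a final segment.*

(b) *The boundary of each cluster is crossed by $O(q)$ cut edges.*

(c) *Only $O(g)$ clusters are annuli.*

(d) *Each source $x_i$ lies in a disk cluster, and $\sigma_i$ meets the clusters only in a final segment.*

*Proof.* We first partition $V(G)$ into connected *parts*, each with $O(q^2)$ vertices and $O(q)$ edges to other parts, with $O(n/q)$ such edges overall. Remove a planarizing set $S$ of size $O(n/q)$. Attach a path of $q$ dummy vertices to each remaining neighbor of $S$, and compute a $q^2$-division of this planar graph of size $O(n)$. Each region has $O(q)$ unshared vertices adjacent to $S$, because the dummy path of such a vertex either lies within the region or contains one of its shared vertices. Discard the dummies. The parts are the single vertices of $S$, the single shared vertices, and the components of what remains.

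Thicken the subgraph induced by each part into a thin closed neighborhood, called a *ribbon*. Call the components of the rest of $\Sigma$ *gaps*. Let $Z$ be the connected bipartite multigraph with a node for each ribbon and each gap, and an edge for each boundary circle of a ribbon. Each such circle is crossed by $O(q)$ edges of $G$.

The genus $g$ is the cycle rank of $Z$ plus the sum of the genera of its nodes. Mark the nodes of positive genus and the gap $\Gamma$ containing $o$. Repeatedly delete unmarked leaves of $Z$, and call the result the *core*. Each maximal deleted tree forms a disk in $\Sigma$, bounded by a single circle.

Call a core node *special* if it is marked or has core degree at least three. The core has cycle rank at most $g$ and at most $g+1$ marked nodes, including all its leaves. So there are $O(g)$ special nodes, of total core degree $O(g)$. Also declare special every core node within distance two of $\Gamma$, and then every core gap adjacent to a special ribbon. The same bounds still hold. The other core nodes form $O(g)$ paths, each beginning and ending with a ribbon.

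There are three kinds of clusters:

- Each of these paths, with its attached deleted trees, forms an annulus.
- Each deleted tree attached to a special node forms a disk, which we keep if it contains a vertex.
- Each vertex in a special ribbon receives its own small disk.

Only the last kind cuts edges within a part, and it cuts $O(gq^2)=O(n/q)$ of them. This proves (a)–(c). The ribbon of a source is adjacent to $\Gamma$, so it is either special or the root of a deleted tree attached to $\Gamma$. Drawing $\sigma_i$ through $\Gamma$ and that ribbon proves (d). The graph $Z$ and the genera of its nodes can be computed in linear time, by tracing boundaries and applying Euler's formula. ∎

Subdivide each cut edge with a new vertex, called a *port*, keeping all weights positive. Stretch the clusters along the cut edges until their boundaries reach the ports. Each port is an *exit* of one cluster and an *entry* of one cluster. If these are the same annulus, we treat the two roles as separate copies there.

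Let $M(u,v)$ be the distance within a cluster from an entry or source $u$ to a vertex $v$ of that cluster. To make $M$ finite, add expensive edges along each boundary circle, through its ports and its crossings with the edges $\sigma_i$. Add further expensive edges as needed to make the cluster a strongly connected plane graph. These edges are used only to define $M$. Running the planar algorithm once per boundary circle takes $\tilde O(n)$ time overall, and then any value of $M$ is available in $\tilde O(1)$ time.

### 5.2 Recognizing Tame Intervals

Perturb the weights randomly so that shortest paths are unique with high probability [3, Section 6.1]. We must test tameness without looking at the paths. Homology labels on edges, as used in [9], detect separating cycles. A parity condition reminiscent of Kasteleyn orientations [13] also detects the side of the sink corner.

Let $f_0$ be the face of $G^+$ between $\sigma_h$ and $\sigma_1$. It lies in no wedge. For a face $\varphi$ of $G^+$, let $t(\varphi)$ be its number of sink corners. Choose $\eta\colon E(G^+)\to\mathbb Z_2$ uniformly at random subject to
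$$\eta(\partial\varphi)\equiv1+t(\varphi)\pmod 2\qquad\text{for all }\varphi\ne f_0,\tag{3}$$
where $\eta$ of a walk is the sum over its edges. This takes linear time: choose the values outside a dual spanning tree rooted at $f_0$ at random, and solve for the others from the leaves upward.

**Lemma 5.2.** *If $[a,b]$ is tame for $v$, then $\eta(P_a(v))\equiv\eta(P_b(v))$. Otherwise this congruence holds with probability at most $1/2$.*

*Proof.* Let $C=C_{ab}(v)$ and $m=m_{ab}(v)$. The congruence says that $\eta(C)\equiv0$.

If $C$ is non-separating, some dual cycle crosses it an odd number of times. Flipping $\eta$ along that dual cycle preserves (3) and flips $\eta(C)$. So $\eta(C)$ is uniformly distributed.

Otherwise, suppose the wedge has $V$ vertices, $E$ edges, $F$ faces, and $t$ sink corners. Summing (3) gives $\eta(C)\equiv F+t$. Let $\beta=0$ if the wedge contains the sink corner of $m$, and $\beta=1$ otherwise.

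Count the edges of the wedge by their heads. Every vertex other than $o$ has an incoming edge in the wedge. It has two exactly when it is $m$ or its sink corner lies in the wedge. Thus $E=V-1+t+\beta$. The wedge is orientable with one boundary circle, so $V-E+F$ is odd. Hence $\eta(C)\equiv F+t\equiv\beta$. ∎

Choose $\Theta(\log n)$ independent copies of $\eta$. Append their values, as integers, to the edge weights as least significant lexicographic coordinates. We include the values on $\sigma_i$ in $d_i$. The unique shortest paths do not change, and arithmetic slows by an $O(\log n)$ factor. With high probability, for all $a,b,v$, the parities of these coordinates in $d_a(v)$ and $d_b(v)$ agree exactly when $[a,b]$ is tame for $v$. We assume from now on that both random choices succeed.

### 5.3 Settling Ports

For a port $v$, let $p_i(v)$ be the previous port on $P_i(v)$. It is an entry of the cluster that $v$ exits. If there is no previous port, write $p_i(v)=\bot$; in that case $v$ exits the cluster of $x_i$.

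At each node $I$ of the interval tree, every port is either *live* or *settled*. At the root, all ports are live. A port $v$ is settled at any other node $[a,b]$ if it is settled at the parent node, or if
$$[a,b]\text{ is tame for }v\quad\text{and}\quad p_a(v)=p_b(v)\ne\bot.\tag{4}$$
If $v$ is settled at $I$, then by Lemmas 3.1 and 3.2(c), the subpath of $P_i(v)$ from $p_i(v)$ to $v$ is the same for all $i\in I$. We call it the *chord* of $v$.

Let $\Phi_I$ be the union of all ports and all chords of settled ports. It is a subforest of $T_i$ for every $i\in I$, and each of its trees contains exactly one live port, its root. So each port $u$ has a live root $\rho_I(u)$ and an offset $\delta_I(u)$ such that
$$d_i(u)=d_i(\rho_I(u))+\delta_I(u)\qquad\text{for all }i\in I.\tag{5}$$

Let $L_I$ be the set of live ports. Define the *load* $W_I$ to be $|L_I|$ plus $q$ times the number of live exits of annuli.

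**Lemma 5.3.** *There is a constant $c_0\geq1$ such that every family $\mathcal I$ of nodes on one level of the interval tree satisfies*
$$\sum_{I\in\mathcal I}W_I\le c_0\bigl(gn/q+g|\mathcal I|\bigr).$$

*Proof.* The root has load $O(n/q+gq^2)=O(n/q)$. At any other node $[a,b]$, a live port $v$ fails (4) for one of three reasons.

1. The interval is not tame for $v$. This happens at most $4g+1$ times per port, by Lemma 3.2(a).
2. The interval is tame, and $p_a(v)$ and $p_b(v)$ are distinct ports. Over all $i$ with $p_i(v)\neq\bot$, the subpaths from $p_i(v)$ to $v$ form a tree directed toward $v$, with $O(q)$ leaves. The vertex $m_{ab}(v)$ comes after both $p_a(v)$ and $p_b(v)$, so it is one of the $O(q)$ branch vertices of this tree. By Lemma 3.2(b), each branch vertex arises for at most one interval in $\mathcal I$. So this case happens $O(q)$ times per port.
3. One of $p_a(v)$ and $p_b(v)$ is $\bot$. Then $v$ exits the cluster of $x_a$ or $x_b$, which is a disk. This adds $O(q)$ to the load of each interval.

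There are $O(n/q)$ ports, of which $O(gq)$ exit annuli. Since $q\le g$, the first two cases contribute $O(g)\cdot O(n/q+gq^2)=O(gn/q)$. ∎

### 5.4 Searching the Live Ports

We now show how to compute distances to $L_I$ in $\tilde O(W_I+g)$ time. For each live exit of an annulus, we simply list all entries of that annulus with their roots and offsets. For disks, we cannot afford $q$ entries per live exit.

**Rooms.** Fix a disk cluster. Its chords form disjoint trees, one for each entry, possibly consisting of the entry alone. These trees cut the disk into smaller disks, which we call *rooms*. The *list* of a room is the cyclic sequence of the live exits on its boundary and the entries whose trees touch it.

To describe the lists, add the chords one at a time. Initially there is one room, and its list contains all ports of the cluster in boundary order. A new chord from $u$ to $v$ follows the tree of $u$ and then crosses a single room, because all these paths lie in a common tree $T_i$. So $u$ and $v$ belong to the same list. The chord splits this list into the part from $u$ to just before $v$, and the part from just after $v$ to $u$.

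It follows that every list is a subsequence of the boundary order, and that every live exit belongs to exactly one list. The same argument applies to the path from $p_i(v)$ to a live exit $v$, and gives:

$(*)$ *If $i\in I$ and $p_i(v)\ne\bot$, then $p_i(v)$ belongs to the list containing $v$.*

We keep only the lists that contain a live exit. A *bundle* is a maximal run of consecutive entries in a list that have the same root $\rho_I$. The *items* of a list are its bundles and its live exits.

**Lemma 5.4.** *The lists of all disk clusters contain $O(|L_I|+g)$ items in total.*

*Proof.* Put a new vertex in each room whose list we keep. Join it, by non-crossing arcs within the room, to each live exit and to one tree from each bundle. Now contract each tree of $\Phi_I$ to its root, and discard isolated vertices. The arcs form a bipartite multigraph embedded in $\Sigma$, with at most $2|L_I|$ vertices. Its number $E$ of edges is the number of items.

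A facial walk of length two uses cyclically consecutive items, possibly identical, with the same root. By the maximality of bundles, one of these items is a live exit. So there are at most $2|L_I|$ such walks. Every other facial walk has length at least four, so there are at most $2|L_I|+E/2$ faces. Euler's formula gives
$$2|L_I|-E+(2|L_I|+E/2)\ge2-2g,$$
and therefore $E\le8|L_I|+4g$. ∎

**Bundles.** For a run $B$ of entries, and an exit $v$ outside the boundary arc spanned by $B$, define
$$\mu_B(v)=\min_{u\in B}\bigl(\delta_I(u)+M(u,v)\bigr).$$
Suppose entries $u,u'$ and exits $v,v'$ appear in the cyclic order $u,u',v,v'$. Paths from $u$ to $v$ and from $u'$ to $v'$ must intersect, so
$$M(u,v')+M(u',v)\le M(u,v)+M(u',v').$$
Minima and maxima of non-increasing functions are non-increasing, so we obtain:

$(**)$ *If a run $B$ precedes a run $B'$, then $\mu_B(v)-\mu_{B'}(v)$ is non-increasing as $v$ moves along the boundary from the end of $B'$ to the start of $B$.*

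Store each bundle in a persistent balanced binary tree whose leaves are its entries. Each offset is the sum of additive tags along a root-to-leaf path. By $(**)$, each internal node has a single threshold among the exits at which the better child changes. We store this threshold, in the spirit of the envelope structures of [12, 19].

One descent evaluates $\mu_B(v)$ and finds a minimizing entry. The threshold of a new node is found by binary search, and adding a constant to all offsets changes no threshold. So we can evaluate, shift, split, and concatenate bundles in $\tilde O(1)$ time.

The *state* of $I$ consists of $L_I$, the lists of items, and the explicit lists for annuli. Each bundle is represented by its root $\rho_I$ and one pointer. By Lemma 5.4, the state has size $O(W_I+g)$.

**Lemma 5.5.** *Given the state of $I$ and any $i\in I$, we can compute $d_i(v)$ and $p_i(v)$ for all $v\in L_I$ in $\tilde O(W_I+g)$ time.*

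*Proof.* Form a graph on $L_I\cup\{x_i\}$ with three kinds of edges:

- An edge from $x_i$ to each live exit $v$ of its cluster, with weight $M(x_i,v)$.
- For each live exit $v$ of an annulus and each entry $u$ of that annulus, an edge from $\rho_I(u)$ to $v$, with weight $\delta_I(u)+M(u,v)$.
- For each bundle $B$ and live exit $v$ in the same list, an edge from the root of $B$ to $v$, with weight $\mu_B(v)$.

Each edge represents a walk in $G$, possibly with expensive edges, so no distance is underestimated. By (5) and $(*)$, any two consecutive live ports on $P_i(v)$ are joined by an edge of the correct weight. The first port on $P_i(v)$ is live, and is reached by an edge of the first kind. So distances from $x_i$ are correct. Because shortest paths in $G$ are unique, the minimizing entry for the last edge into $v$ is $p_i(v)$.

To apply Lemma 2.2, give each bundle its own vertex, reached from its root by an edge of weight zero. Split each list into two halves. By $(**)$, the bundles of either half and the exits of the other half define a Monge matrix. Recursing within both halves places each item in $O(\log n)$ matrices. Every remaining edge is a $1\times1$ matrix. ∎

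**Lemma 5.6.** *Given the state of $I$, we can compute the state of a child $J$ in $\tilde O(W_I+g)$ time, together with $\rho_J(v)$ and $\delta_J(v)$ for all $v\in L_I$.*

*Proof.* Apply Lemma 5.5 to both endpoints of $J=[a,b]$, and test (4) for each $v\in L_I$ using Section 5.2. Process the newly settled ports $v$ in order of increasing $d_a(v)$, and set
$$\rho_J(v)=\rho_J\bigl(\rho_I(p_a(v))\bigr),\qquad\delta_J(v)=d_a(v)-d_a(\rho_J(v)).$$
The value $\rho_I(p_a(v))$ is available from the state.

Copy the lists of items into balanced search trees, sharing the bundles. For each newly settled exit $v$ of a disk, split its list at $v$ and $p_a(v)$, as described above. This takes $O(1)$ operations on lists and bundles, and creates $O(1)$ items. Discard lists without live exits. For each bundle with root $r$, change its root to $\rho_J(r)$ and add $\delta_J(r)$ to its offsets. Then concatenate consecutive bundles with equal roots. Finally, update the explicit lists for annuli entry by entry. ∎

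### 5.5 Stopping the Recursion

The state of the root is built directly in $\tilde O(n)$ time. We *expand* a node $I$, using Lemma 5.6, if it is not a step and $W_I>2c_0g$. At each child we store its state, the new roots and offsets, and the distances from its two endpoints to its live ports.

Let $\mathcal I$ be the set of expanded nodes on one level. Lemma 5.3 gives
$$\sum_{I\in\mathcal I}W_I\le c_0gn/q+\tfrac12\sum_{I\in\mathcal I}W_I.$$
So these nodes have total load at most $2c_0gn/q$. Since $n\le gn/q$, the entire preprocessing takes $\tilde O(gn/q)$ time.

To find $d_i(v)$, descend to an unexpanded node $I$ containing $i$. If $I$ is a step, the distances from $x_i$ to $L_I$ are already stored. Otherwise $W_I=O(g)$, and Lemma 5.5 computes them in $\tilde O(g)$ time.

For each of the $O(q)$ entries $u$ of the cluster of $v$, compose the stored roots and offsets along the descent, and obtain $d_i(u)$ from (5). Return the minimum of $d_i(u)+M(u,v)$ over these entries. Include the candidate $M(x_i,v)$ if $x_i$ lies in the same cluster.

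Alternatively, we can expand every node that is not a step. There are fewer than $2h$ nodes, so by Lemma 5.3 this takes $\tilde O(gn/q+gh)$ time. Queries then need no search. This proves our second main result.

**Theorem 5.7.** *Let $G$ and $f$ be as in Theorem 4.5, and let $q$ be an integer with $1\le q\le\min\{g,(n/g)^{1/3}\}$. There are randomized data structures for distances from vertices of $f$ with either of the following bounds:*

- *Preprocessing time and space $\tilde O(gn/q)$, and query time $\tilde O(g)$.*
- *Preprocessing time and space $\tilde O(gn/q+gh)$, and query time $\tilde O(q)$.*

*With high probability, the bounds hold and all queries are answered correctly.*

Choosing $q$ as large as possible gives the bound announced in the introduction.

**Corollary 5.8.** *With high probability, $\tilde O(n+g^{4/3}n^{2/3})$ preprocessing time and space suffice for $\tilde O(g)$ query time. For $g\le n^{1/4}$, the preprocessing time is $\tilde O(n)$.*

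## 6 Encoding Matrix Products

The *min-plus product* of two matrices is $(A\star B)[i,j]=\min_z(A[i,z]+B[z,j])$. Boolean matrix multiplication is a special case. After shifting and scaling, we may assume that all entries lie in $[0,1)$. The next lemma sends many independent products through the same handles.

**Lemma 6.1.** *Let $A_1,\dots,A_\ell$ be $t\times k$ matrices, and let $B_1,\dots,B_\ell$ be $k\times t$ matrices. In linear time we can build an embedded graph of complexity $O(tk\ell)$ and genus at most $2tk$, with a face $f$, such that each entry of each $A_x\star B_x$ is determined by one distance from a vertex of $f$.*

*Proof.* Index the inner dimension by $0\le z<k$. For each $i$, build a plane grid gadget with rows $1\le x\le\ell$ and columns $z$, adapted from [1]. Position $(x,z)$ has a left vertex $a_{xz}$, a central vertex $c_{xz}$, and a lower vertex $b_{xz}$. The edges and their weights are
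$$a_{xz}\xrightarrow{\,1\,}c_{xz},\qquad c_{xz}\xrightarrow{\,0\,}b_{xz},\qquad a_{xz}\xrightarrow{A_x[i,z]}b_{xz},\qquad c_{xz}\xrightarrow{\,2x\,}a_{x,z+1},\qquad b_{xz}\xrightarrow{\,0\,}c_{x+1,z}.$$
Consider a path from $a_{x0}$ to $b_{\ell z}$. Advancing one column costs $2x+1$ in row $x$, and at least $2x+2$ in any lower row. Since matrix entries are less than $1$, the shortest path stays in row $x$ until column $z$. Its length is $z(2x+1)+A_x[i,z]$.

Create $k$ hub vertices, and add an edge of weight zero from $b_{\ell z}$ to hub $z$. For each $j$, build the same gadget with $B_x[k-1-z,j]$ in place of $A_x[i,z]$, and reverse all its edges. Add an edge of weight zero from hub $z$ to its vertex $b_{\ell,k-1-z}$. The distance from $a_{x0}$ in gadget $i$ to $a_{x0}$ in reversed gadget $j$ is then
$$(k-1)(2x+1)+(A_x\star B_x)[i,j].$$

Draw the gadgets disjointly in the plane. Add a cycle of expensive edges through the vertices $a_{x0}$ of the unreversed gadgets, bounding a face $f$. Each of the $2tk$ hub edges needs at most one handle, attached outside $f$. The resulting rotation system gives a cellular embedding of genus at most $2tk$ that has $f$ as a face. ∎

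**Theorem 6.2.** *Let $2\le g=g(n)\le n$, and let $\epsilon>0$ be constant. Suppose the multiple-source shortest-path problem, for graphs of complexity $O(n)$ and genus at most $g$, can be solved with preprocessing time $O(P)$ and query time $O(Q)$, where $P\ge n$, $Q\ge1$, and $PQ\le gn^{1-\epsilon}$. Then a reduction using only Lemma 6.1 and block decomposition computes the min-plus product of two $n\times n$ matrices in $O(n^{3-\epsilon/2})$ time.*

*Proof.* Let $k=\lceil Qn^{\epsilon/2}\rceil$. Since $Q\le gn^{-\epsilon}$, we have $k\le g/2$ for large $n$. Let $t=\lfloor g/(2k)\rfloor$ and $\ell=\lfloor n/g\rfloor$. Split the product into products of $t\times k$ blocks with $k\times t$ blocks, and apply Lemma 6.1 to batches of $\ell$ such products.

One batch covers $t^2k\ell=\Theta(gn/k)$ of the $n^3$ index triples. It takes time
$$O(P+t^2\ell Q)=O\bigl(n^{-\epsilon/2}\cdot gn/k\bigr).$$
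Summing over the batches gives the stated bound. ∎
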